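# Bubbling and bistability at all periods in cubic and Chebyshev maps with an additive parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full bifurcation diagram of the maps $x\mapsto\pm(x^3-ax)+b$, with $b$ as the control parameter. For $a\ge3$, and for either sign of the third derivative, we prove that there is no bistability and that every bifurcation of cycles, of any period, is nondegenerate and removes cycles as $|b|$ grows. The constant 3 is sharp. We count the bubbles of each period in this range, and we find all values of $a$ for which no cycle is created as $|b|$ grows. The main theorem holds, with a sharp threshold, for Chebyshev polynomials of every degree $d\ge3$.

PACS number: 05.45.-a

## 1. Introduction

In a one dimensional map of the type
$$x_{n+1}=f(x_n)=F(x_n,a)+b,\tag{1}$$
a change of the additive parameter $b$ can produce a period doubling and later undo it, leaving a bubble in the bifurcation diagram. It can also produce bistability, the coexistence of two attracting cycles. The standard examples are
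$$\text{M1}:\ f(x)=b-ax+x^3,\qquad\text{M2}:\ f(x)=b+ax-x^3.\tag{2}$$
Every real cubic takes one of these forms after an affine change of variable.

Conditions for bubbling were proposed by Bier and Bountis [1] and by Stone [2]. Ambika and Sujatha [3] argued that the sign of $f'''$ at the inflection point selects bubbling (M1) or bistability (M2). Their argument concerns periods one and two, with $a$ close to its first bifurcation value. It does not say how many bubbles occur, whether cycles can disappear and reappear, or whether longer cycles coexist.

When all periods are included, these become questions about monotonicity of bifurcations. The quadratic family $x^2+b$ is monotone [4,5]. Smania [6] has recently proved the same for $|x|^r+b$ with any real $r>1$. Levin, Shen and van Strien [7] treat additive families that are coverings over a sufficiently large punctured disc around one critical value. Their method applies to (2) when $a$ is large, and we use it in that range.

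For cubic and higher degree polynomials, the level sets of entropy are connected [8,9]. This does not give monotonicity along a prescribed line. Entropy can fail to be monotone in a single critical value [10], and two critical points in one chaotic attractor are expected to cause infinitely many reversals [11].

Our aim is an exact criterion that covers all periods. We call a family (1), with $a$ fixed, *monotone* if every real cycle at any $b_0$ can be followed continuously, with the same least period, over the whole interval between $b_0$ and $0$. Thus no cycle is created as $|b|$ grows. We prove that

- M1 is monotone if and only if $a\le\frac23(1+\sqrt2)$ or $a\ge3$;
- M2 is monotone if and only if $a\le-\frac23$ or $a\ge3$.

For $a\ge3$ neither map is ever bistable, and the two have the same number of bubbles of each period.

The proof uses quadratic differentials as in Epstein [12] and Levin [13], the stretching deformation of Branner and Hubbard [14], and the lifting argument of [7]. The step that is new, to our knowledge, is a Schwarz–Pick inequality showing that stretching increases $a$ whenever $a\ge3$. It carries information from large $a$ down to the sharp threshold. A related result of Kiwi [15] expands the curves of superstable cubics in Puiseux series that converge for all large $|a|$, uniformly in the period.

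Section 2 states and proves the criterion in every degree. Section 3 completes the analysis of M1 and M2 and shows that the threshold is sharp. Section 4 contains concluding remarks.

## 2. The dynamics at all periods

Let $T$ be the Chebyshev polynomial of degree $d\ge3$, so that $T(\cos\theta)=\cos d\theta$, and consider
$$f(z)=A\,T(z)+B.\tag{3}$$
The critical points are real, simple and independent of $A$ and $B$. The critical values are $v_\pm=B\pm A$. For $a=3c^2>0$, the substitution $x=2cz$ turns M1 and M2 into (3) with $d=3$, $A=\pm a/3$ and $B=b/(2c)$.

An $n$-cycle means a real cycle of least period $n$. It is *non-repelling* if its multiplier $\lambda=(f^n)'(x_0)$ lies in $[-1,1]$. A *bubble of period $2n$* is an arc of $2n$-cycles in the bifurcation diagram whose two ends are flip bifurcations ($\lambda=-1$) of $n$-cycles. The arc may contain unstable cycles and tangent bifurcations. Entropy means the topological entropy of $f$ on $[-\infty,\infty]$.

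**Theorem 1.** *Fix a real $A$ with $|A|\ge1$, and let $B$ vary over the real line.*

*(a) For each $B$ at most one cycle is non-repelling, and for $B=0$ none is. In particular there is no bistability.*

*(b) If $x_0$ lies on a non-repelling $n$-cycle with multiplier $\lambda$, then*
$$B\,\frac{d\lambda}{dB}>0\quad\text{if }\lambda\ne1,\qquad\quad B\,(f^n)''(x_0)\,\partial_Bf^n(x_0)>0\quad\text{if }\lambda=1.\tag{4}$$

*(c) As $B$ moves away from $0$, every bifurcation of cycles is a nondegenerate period halving or a nondegenerate tangent bifurcation that destroys two cycles. The family is monotone, and on each half-line the entropy is non-increasing in $|B|$.*

*(d) If $d$ is odd then, for either sign of $A$, the number of bubbles of period $2n$ is*
$$N_n=\frac1{2n}\sum_{k\mid n,\ k\text{ odd}}\mu(k)\,\big(d^{\,n/k}-1\big),\tag{5}$$
*where $\mu$ is the Möbius function. Each bubble has one end in $B<0$ and the other in $B>0$.*

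### Absence of bistability

Let $K$ be the set of complex points with bounded orbit. Put
$$G(z)=\lim_{k\to\infty}d^{-k}\log^+|f^k(z)|,\qquad\gamma=\max\{G(v_+),G(v_-)\}.$$
The first lemma is a classical type of estimate (compare [14]).

**Lemma 1.** *Let $A\neq0$ and $B$ be complex.*

*(i) Unless $f=\pm T$, we have $\gamma>\frac d{d-1}\log|A|$.*

*(ii) There is $R$, depending only on $d$, such that if $|A|\ge1$ and $K$ contains a critical value, then $K\subset\{|z|\le R\}$ and $|B|\le|A|+R$.*

*Proof.* (i) The set $E=\{G\le\gamma\}$ is connected, since $G$ has no critical point outside it. The leading coefficient of $f$ is $2^{d-1}A$, so $E$ has capacity $\frac12e^\gamma|A|^{-1/(d-1)}$. The diameter of a continuum is at most four times its capacity, with equality only for a segment [16]. As $v_\pm\in E$,
$$2|A|\le2e^\gamma|A|^{-1/(d-1)}.$$
If equality holds, $E$ is the segment $[v_-,v_+]$. Then $\gamma=0$ and $E=K=f^{-1}(K)=[-1,1]$, so $f=\pm T$.

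(ii) Write $f=v+A(T-\omega)$ with $v\in K$ and $\omega=\pm1$. At a point $z\in K$ of largest modulus, $|T(z)-\omega|\le|f(z)|+|v|\le2|z|$. This bounds $|z|$. Finally, $B=v-\omega A$. ∎

*Proof of (a).* By Fatou's theorem [17], each attracting cycle attracts a critical value, and so does each cycle of attracting petals of a parabolic cycle. For $B=0$ the critical values stay in the real set $|x|\ge1$, where $|f'|\ge d^2$. Hence all cycles repel. For $B\ne0$, Lemma 1 gives $\gamma>0$, so at most one critical value has a bounded orbit. ∎

The same reasoning gives two further facts. A cycle with $\lambda=0$ contains exactly one critical point, since $f$ is injective on the cycle. A cycle with $\lambda=1$ has only one petal at each point, so $(f^n)''(x_0)\ne0$.

### Nondegeneracy

Fix a non-repelling $n$-cycle $x_i=f^i(x_0)$. For a polynomial $\eta$, let $\ell(\eta)$ be the derivative at $\varepsilon=0$ of

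- the multiplier of the continued cycle of $f+\varepsilon\eta$, if $\lambda\ne1$;
- the number $(f+\varepsilon\eta)^n(x_0)$, if $\lambda=1$.

Then $\ell$ is linear and depends only on the values of $\eta$ and $\eta'$ on the cycle. For a polynomial $X$, conjugating $f$ near the cycle by $\mathrm{id}+\varepsilon X$ leaves the relevant quantity unchanged to first order. Therefore
$$\ell(X\circ f)=\ell(f'X).\tag{6}$$
The next lemma is a form of the results of [12,13]. We give one proof for all $\lambda\in[-1,1]$.

**Lemma 2.** *The numbers $\ell(1)$ and $\ell(T)$ are not both zero.*

*Proof.* The functional $X\mapsto\ell(X\circ f)$ is not zero. If $\lambda\ne0$, this holds because $X\circ f$ and its derivative can be prescribed freely on the cycle. If $\lambda=0$, let $x_0$ be the critical point, and take $X=1$ at $x_0$ and $X=0$ on the rest of the cycle. Then $\ell(X\circ f)=(f^n)''(x_0)\ne0$.

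Hence there is a rational function $Q\not\equiv0$ such that
$$\frac1{2\pi i}\oint QX\,dz=\ell(X\circ f)$$
for all polynomials $X$, the integral being over a large circle. It vanishes at infinity, and its poles lie on the cycle and are at most double. Define the rational function
$$f_*Q(z)=\sum_{f(w)=z}\frac{Q(w)}{f'(w)^2}.$$
If $X(v_\pm)=0$, then $Y=(X\circ f)/f'$ is a polynomial. A change of variable and (6) give
$$\frac1{2\pi i}\oint(f_*Q)X\,dz=\frac1{2\pi i}\oint QY\,dw=\ell(Y\circ f)=\ell(f'Y)=\frac1{2\pi i}\oint QX\,dz.$$
So $W=(z-v_+)(z-v_-)(f_*Q-Q)$ has no negative powers in its expansion at infinity, and is a polynomial.

Suppose $\ell(1)=\ell(T)=0$. Taking $X=1$ and $X=z$ shows that $Q=O(z^{-3})$, and so $f_*Q=O(|z|^{-2-1/d})$. Thus $W=0$ and $f_*Q=Q$. It follows that the area integrals satisfy $\int_S|Q|\le\int_{f^{-1}(S)}|Q|$ for every measurable set $S$.

Take a large disc $V$, so that $f^{-1}(V)$ is compactly contained in $V$. Let $\Omega=\bigcup_{i=0}^{n-1}f^i(\{|z-x_0|<\delta\})$ and $S=V\setminus f(\Omega)$. Since $f^{-1}(S)\subset f^{-1}(V)\setminus\Omega$, we obtain
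$$\int_{V\setminus f^{-1}(V)}|Q|\le\int_{f(\Omega)\setminus\Omega}|Q|.$$
Because $|\lambda|\le1$, the set $f(\Omega)\setminus\Omega$ lies in an annulus $\delta\le|z-x_0|\le\delta+O(\delta^2)$. The right side is therefore $O(\delta)$, while the left side is a positive constant. This is a contradiction. ∎

**Lemma 3.** *There is an analytic path of real maps $f_\tau=A(\tau)T+B(\tau)$, $\tau>0$, with $f_1=f$, along which the cycle moves analytically and keeps its period and multiplier. Moreover $A'(1)\ne0$, $|A(\tau)|>1$ for $\tau>1$, and $|A(\tau)|\to\infty$ as $\tau\to\infty$.*

*Proof.* We use the deformation of [14]. For complex $\tau$ with $\operatorname{Re}\tau>0$, take the Beltrami coefficient equal to $\frac{\tau-1}{\tau+1}\,\overline{G_z}/G_z$ outside $K$ and to $0$ on $K$. It is $f$-invariant because $G\circ f=d\cdot G$. Let $h_\tau$ be the quasiconformal homeomorphism with this coefficient that fixes $-1$, $1$ and $\infty$. By the Ahlfors–Bers theorem it depends holomorphically on $\tau$. For real $\tau$ it commutes with complex conjugation.

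The map $f_\tau=h_\tau\circ f\circ h_\tau^{-1}$ is a polynomial of degree $d$. Define holomorphic functions $A(\tau)\ne0$ and $B(\tau)$ by $B(\tau)\pm A(\tau)=h_\tau(v_\pm)$, and put $P=(f_\tau-B(\tau))/A(\tau)$. Then $P(1)=1$, and $P^2-1$ has simple zeros at $\pm1$ and double zeros at the $d-1$ critical points. Hence $d^2(P^2-1)=(z^2-1)P'^2$. Differentiating gives Chebyshev's equation, so $P=T$.

An attracting multiplier is preserved because $h_\tau$ is conformal in the interior of $K$. A neutral cycle stays neutral under conjugacy. Its multiplier is then holomorphic in $\tau$ and of modulus one, hence constant.

In Böttcher coordinates at infinity, $h_\tau$ is $\zeta\mapsto\zeta|\zeta|^{\tau-1}$. So the value of $\gamma$ for $f_\tau$ is $\gamma\operatorname{Re}\tau>0$. Let $L(\tau)=\log(\pm A(\tau))$, with the sign and branch that make $L$ real for real $\tau$, and put $\kappa=\frac{d-1}d\gamma$. By Lemma 1(i),
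$$\Phi(\tau)=\kappa\tau-L(\tau)$$
maps the right half-plane into itself. For real $\tau$ the Schwarz–Pick lemma gives $\Phi'(\tau)\le\Phi(\tau)/\tau$, that is,
$$\tau L'(\tau)\ge L(\tau)=\log|A(\tau)|.\tag{7}$$
In particular $L'(1)\ge L(1)\ge0$.

If $L'(1)=0$, then $\Phi(1)=\Phi'(1)=\kappa$, and the equality case of the Schwarz–Pick lemma gives $\Phi(\tau)=\kappa\tau$. Then $A(\tau)$ is constant, and $B(\tau)$ is bounded by Lemma 1(ii). This is impossible, since $\gamma\tau\to\infty$.

So $L'(1)>0$. By (7), $L(\tau)/\tau$ is non-decreasing, and the remaining claims follow. ∎

Differentiating along this path gives $A'(1)\ell(T)+B'(1)\ell(1)=0$. If $\ell(1)$ vanished, so would $\ell(T)$, contrary to Lemma 2. Therefore, at every non-repelling cycle with $|A|\ge1$,
$$\frac{d\lambda}{dB}\ne0\quad\text{if }\lambda\ne1,\qquad\quad\partial_Bf^n(x_0)\ne0\quad\text{if }\lambda=1.\tag{8}$$

### Direction of the bifurcations

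We first find the sign for large $|A|$, by adapting the lifting argument of [7].

**Lemma 4.** *If $\lambda=0$ and $|A|$ exceeds a constant depending only on $d$, then $B\,d\lambda/dB>0$.*

*Proof.* Let $x_0=x_n$ be the critical point and $\omega=T(x_0)=\pm1$, so that $f=x_1+A(T-\omega)$. Enlarge $R$ so that $|T(z)|\le3$ implies $|z|\le R$, and assume $|A|\ge2R$. The chain rule gives
$$\frac{d\lambda}{dB}=f''(x_0)\,\big[(f^{n-1})'(x_1)\big]^2D(1),\qquad D(\rho)=\sum_{k=0}^{n-1}\frac{\rho^k}{(f^k)'(x_1)}.$$
Both $f''(x_0)$ and $B=x_1-\omega A$ have the sign of $-\omega A$. It remains to show that $D(1)>0$, and we may assume $n\ge2$.

Call $(z_1(t),\dots,z_n(t))$ a *motion* if the $z_i$ are holomorphic for $|t|<1$, bounded by $R$, distinct for every $t$, and satisfy $z_i(0)=x_i$ and $z_n\equiv x_0$. Let $p$ be a polynomial with $p(0)=0$ and $|p'|\le\frac12$ on $|w|\le2R$. On this disc $H_t(w)=w+tp(w)$ is injective, fixes $0$, and is bounded by $3R$.

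Given a motion, put $\hat z_n\equiv x_0$ and solve
$$A\,\big(T(\hat z_i)-\omega\big)=H_t(z_{i+1}-z_1),\qquad\hat z_i(0)=x_i,\qquad1\le i<n.$$
The right sides are distinct, nonzero and of modulus less than $2|A|$. Since $T$ is a covering over $0<|w-\omega|<2$, the solutions exist for all $|t|<1$ and form a new motion. The velocities $u_i=z_i'(0)$ transform by $\hat u=\Lambda u+e$, where
$$(\Lambda u)_i=\frac{u_{i+1}-u_1}{f'(x_i)},\qquad e_i=\frac{p(x_{i+1}-x_1)}{f'(x_i)},\qquad u_n=0.$$
By interpolation, $e$ can be any sufficiently small vector in $\mathbb C^{n-1}$.

Start from the constant motion and repeat the construction. Cauchy's estimate shows that $\sum_{k<N}\Lambda^ke$ is bounded in $N$. Hence $\Lambda$ has no eigenvalue in $[1,\infty)$.

Suppose $D(\rho)=0$ with $0<\rho\le1$. Set $u_n=0$ and $u_i=\rho(u_{i+1}-1)/f'(x_i)$. Then $u_1=1-D(\rho)=1$, so $\Lambda u=u/\rho$, a contradiction. As $D(0)=1$, we conclude that $D(1)>0$. ∎

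*Proof of (b).* Suppose first that $\lambda=0$. Along the path of Lemma 3, for $\tau\ge1$, the quantity $B\,d\lambda/dB$ is continuous, and it is nonzero by (a) and (8). By Lemma 4 it is positive for large $\tau$. Hence it is positive at $\tau=1$.

If $0<|\lambda|<1$, move $B$ in the direction in which $|\lambda|$ decreases. The periodic point remains a simple root of $f^n(x)=x$, so it persists with the same least period. By (8) the multiplier is strictly monotone, and by Lemma 1(ii) $B$ stays bounded. We therefore reach $\lambda=0$. Neither $B$ nor $d\lambda/dB$ vanishes on the way, so (4) holds. The case $\lambda=-1$ follows from (8) and continuity.

If $\lambda=1$ at $B=B_0$, the nearby fixed points of $f^n$ lie on the curve
$$B=B_0-\frac{(f^n)''(x_0)}{2\,\partial_Bf^n(x_0)}(x-x_0)^2+\cdots.$$
On one half of this curve the cycle is attracting, and its multiplier increases to $1$ as $B\to B_0$. By the case already proved, that half lies in $|B|<|B_0|$. This is the second inequality in (4). ∎

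*Proof of (c).* The statement about tangent bifurcations has just been proved. Since $f'$ has only real zeros, $f$ has negative Schwarzian derivative. Every flip is thus nondegenerate and supercritical. By (4), the doubled cycle exists on the side of smaller $|B|$.

Every cycle can therefore be continued locally towards $B=0$. Its least period could drop in the limit only if it merged with a cycle of half the period at a flip. This cannot happen from the side of larger $|B|$. So the continuation reaches $B=0$.

Continuation preserves the *order type* of a cycle, that is, the permutation it induces on its ordered points. The entropy of a continuous interval map is the supremum of the entropies of the order types of its cycles [18, §4.4]. This proves the last claim. ∎

*Proof of (d).* We count from the horseshoe at $B=0$, in the spirit of Sander and Yorke [19]. Let $\sigma$ be the sign of $A$.

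For large $|B|$ we have $|z|=O(|B|^{1/d})$ on $K$, and hence $AT(z)=-B(1+o(1))$ there. As $d$ is odd, $K\cap\mathbb R$ lies in one interval on which $|f'|>2$. It is therefore a single fixed point, whose multiplier has sign $\sigma$.

Follow an $n$-cycle with $\lambda<-1$ from $B=0$ into $B>0$. It either reaches a flip or becomes the fixed point just described. Conversely, by (4), a cycle with $\lambda\le-1$ at some $B>0$ has $\lambda<-1$ at all smaller $B\ge0$. So the flips of $n$-cycles in $B>0$ correspond one to one to the $n$-cycles with negative multiplier at $B=0$, except that one fixed point is left over when $\sigma=-1$. The same holds in $B<0$.

At $B=0$, each of the $d^n$ branches of $f^n$ over $[-1,1]$ contains exactly one fixed point, and $(d^n-\sigma^n)/2$ of these branches are decreasing. Their fixed points make up the $m$-cycles with negative multiplier for which $n/m$ is an odd integer. Möbius inversion now gives $N_n$ flips on each half-line.

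By (8), the $2n$-cycles form a smooth curve. It is bounded, and its closure is a compact one-manifold whose boundary consists of these $2N_n$ flips. It therefore has exactly $N_n$ components that are arcs.

Cut such an arc at its tangent bifurcations. By (c), each piece is a graph over an interval with $0$ in its interior. The sign of $\lambda-1$ alternates from piece to piece, and is negative on the first and the last. So the number of pieces is odd, and the two ends lie on opposite sides of $B=0$. ∎

## 3. Analysis of the cubic maps

For $a\ge3$, Theorem 1 applies to both M1 and M2. Each then has $1,2,4,10,24,\dots$ bubbles of periods $2,4,6,8,10,\dots$. We now settle monotonicity for all other values of $a$.

**Theorem 2.** *M1 is monotone if and only if $a\le a_*=\frac23(1+\sqrt2)$ or $a\ge3$. M2 is monotone if and only if $a\le-\frac23$ or $a\ge3$.*

Write $f=\sigma(x^3-ax)+b$, with $\sigma=1$ for M1 and $\sigma=-1$ for M2, and put $c=\sqrt{a/3}$ when $a>0$. Assume $a<3$. To disprove monotonicity it suffices to find an order type that occurs for some $b$ but not for $b=0$.

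Fixed points always continue to $b=0$, because each monotone branch of the odd cubic $x-\sigma(x^3-ax)$ contains a zero. For a 2-cycle $\{x,y\}$, put $s=x+y$ and $p=xy$. Adding and subtracting the two cycle equations gives the elementary description (compare [20])
$$p=s^2-a+\sigma,\qquad b=\sigma s^3+(2-\sigma a)s,\qquad3s^2<4(a-\sigma),\tag{9}$$
$$\lambda=\big(3p+\tfrac a2\big)^2+3\sigma a-\tfrac94a^2.\tag{10}$$

Let $\phi_\alpha(y)=\alpha y(1-y)^2$. Its local maximum is $v=\phi_\alpha(\frac13)=4\alpha/27$, and $\phi_\alpha(v)=\frac{27}4v^2(1-v)^2$. At $b=0$ and $a>0$, the substitution $y=x^2/a$ semiconjugates both maps to $\phi_{a^2}$. This gives two facts about $b=0$.

**(F1)** *Cycles of period greater than two lie in $|x|\le2c^3<\sqrt{a+1}$.* Such a cycle projects to a cycle of $\phi_{a^2}$ that is not a fixed point. Its largest point has its predecessor in $[0,1]$, and so is at most $v$.

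**(F2)** *For $\frac32\le a\le3/\sqrt2$, only periods one and two occur.* Here $\frac13\le v\le\frac23$, so $\phi_{a^2}(v)\ge\frac13$. The projected cycle then lies in $[\frac13,v]$, where $\phi_{a^2}$ decreases, and has period two. Moreover $f^2$ preserves the sign of $x$ there.

### Case (i): the map M1

**Range $a\le a_*$.** In (9), $b$ increases with $s$, so all 2-cycles continue to $b=0$. For $a\le1$ there are none. By Sharkovsky's theorem it remains to exclude 4-cycles for $1<a\le a_*$.

Write a 4-cycle as $m+r\to m'+r'\to m-r\to m'-r'$. Taking differences gives
$$r'=r(3m^2+r^2-a),\qquad-r=r'(3m'^2+r'^2-a).$$
After relabelling, the two brackets are $-t$ and $1/t$ with $t>0$. Put $\rho=r^2$ and $k=2a-3\in(-1,0.22)$. Taking sums as well, and eliminating $b$, we find
$$3m^2=a-t-\rho,\qquad3m'^2=a+\tfrac1t-t^2\rho,$$
$$m\,(8\rho-t-k)=m'\big(8t^2\rho+\tfrac1t-k\big).\tag{11}$$
In particular $1/t>1/a>0.6$ and $0<t^2\rho\le4a^3/27<a/2$.

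Suppose $8\rho\le t+k$. The function $(a+\frac1t-u)(8u+\frac1t-k)^2$ strictly increases on $0\le u\le a/2$. Squaring (11) therefore gives
$$\big(a+\tfrac1t\big)\big(\tfrac1t-k\big)^2-(a-t)(t+k)^2<0.$$
With $S=\frac1t-t$, the left side equals $(t+\frac1t)\,[S^2+(6-3a)S+10-6a]$. The quadratic has discriminant $9a^2-12a-4\le0$, a contradiction.

Suppose $8\rho>t+k$, so that $\theta=m/m'>0$. Since $3m'^2>1/t$, we have $\rho\le a-t-\theta^2/t\le a-2\theta$. Thus $\theta<a/2<1$. Equation (11) becomes
$$8\rho(\theta-t^2)=\tfrac1t+\theta t-k(1-\theta)>\tfrac1t-0.22>0.$$
So $t^2<\theta<a/2$, and the left side is at most $8(a-2\theta)(\theta-t^2)\le(a-2t^2)^2$. Hence $t(a-2t^2)^2>0.78$. But the maximum of this expression for $0<t<\sqrt{a/2}$ is $\sqrt{a/10}\,(4a/5)^2<0.67$. So there is no 4-cycle, and M1 is monotone.

**Range $a_*<a\le2$.** By (10), $\lambda<-1$ at $p=-a/6$, and $\lambda$ increases to $1$ as $p$ increases to the end $(a-1)/3$ of its range. The 2-cycle therefore undergoes a nondegenerate flip, which produces a 4-cycle. By (F2) there is none at $b=0$.

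For the two remaining ranges we take $b=2c-2c^3$. Then $y=(2c-x)/(3c)$ conjugates M1 to $\phi=\phi_{3a}$.

**Range $2\le a\le\frac94$.** Here $\frac89\le v\le1$, so $\phi^2(\frac13)\le\frac{16}{243}$ and $\phi^3(\frac13)\le\frac49$. The fixed point $y_*=1-(3a)^{-1/2}$ exceeds $\frac49$. Hence $\phi^3(y)=\frac49$ for some $y\in[\frac13,y_*)$. Since $0.8<\phi(\frac49)<1$, we get $\phi^5(y)<0.27<y$.

As $0$ is repelling, $\phi^5$ has a fixed point in $(0,y_*)$, and this point has period five. At $b=0$, M1 reverses signs on the interval in (F1), so it has no 5-cycle.

**Range $\frac94\le a<3$.** Now $\phi$ maps each of $[0,\frac13]$ and $[\frac13,1]$ over $[0,1]$, and $\phi(y)>y$ on $(0,\frac13]$. So there are cycles with arbitrarily long monotone runs of consecutive iterates. At $b=0$, such runs would accumulate at a fixed point in $|x|\le2c^3$ with nonnegative multiplier. The only fixed point there is $0$, whose multiplier is $-a$.

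### Case (ii): the map M2

**Range $a\le-\frac23$.** The map is decreasing, so only periods one and two occur. On the range in (9), $db/ds=a+2-3s^2>0$. Hence M2 is monotone.

**Range $-\frac23<a\le2$.** Now $b(s)$ has a turning point inside the range in (9), and it vanishes in that range only at $s=0$. A 2-cycle beyond the turning point cannot be continued to $b=0$.

**Range $2<a<3$.** Take $b=1+c-2c^3$. Then
$$f(c)=f(-2c)=c+1,\qquad f(c+1)=-2c,\qquad f(-c)<c.$$
So $I_+=[c,c+1]$ is mapped over itself and over $I_-=[-2c,-c]$, while $I_-$ is mapped over $I_+$. As $f$ decreases on both intervals, the itinerary $(I_+I_-)^kI_+$ gives, for each $k\ge1$, a cycle ordered as
$$x_2<x_4<\dots<x_{2k}<x_{2k+1}<\dots<x_3<x_1.\tag{12}$$
For $a\le3/\sqrt2$, (F2) excludes these cycles at $b=0$.

Let $a>3/\sqrt2$, and suppose all the order types (12) occur at $b=0$. As $k\to\infty$, choose odd indices $j$ with $x_j-x_{j+4}\to0$, and let $\xi$ be a limit point of the $x_j$. Then $|\xi|\le2c^3$ and $f^2(\xi)=\xi$. The ordering (12) forces $(f^2)'(\xi)\ge0$, and also $|f'(\xi)|\le1$ if $\xi$ is fixed.

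But the fixed points have multipliers $a$ and $3-2a$, both of modulus greater than one. By (9) and (10), the 2-cycles other than $\pm\sqrt{a+1}$ have multiplier $9-2a^2<0$. This contradiction completes the proof of Theorem 2. ∎

### Sharpness of the other conclusions

*Both maps are bistable for values $a<3$ arbitrarily close to $3$.* Take M1 with $b=0$ and $a>\frac32$, and let $\psi$ be the inverse of $f$ on $[c,\infty)$. The points $\psi^k(-c)$ increase to $\sqrt{a+1}$. Given $a_0\in(\frac32,3)$ and a large odd $k$, the quantity $2c^3-\psi^k(-c)$ is negative at $a_0$ and positive at $a=3$.

At a zero in between, the critical point $-c$ has even period $k+1$, and the rest of its cycle lies to the right of $c$. The mirror image is a second superstable cycle. At $b=0$ the $j$-th iterate of M2 is $(-1)^j$ times that of M1, so $c$ and $-c$ also lie on distinct cycles of M2.

*The entropy of M1 fails to be non-increasing in $|b|$ for values $a<3$ arbitrarily close to $3$.* Let $H(\alpha)$ be the entropy of $\phi_\alpha$. Then $H(9)=\log3$. For $\alpha<9$ some finite itinerary is missing, so $H(\alpha)<\log3$.

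The entropy of M1 is $H(a^2)$ at $b=0$ and $H(3a)$ at $b=2c-2c^3$. If the claim were false, we would have $H(3\sqrt\alpha)\le H(\alpha)$ for all $\alpha<9$ close to $9$. The iterates of $\alpha\mapsto3\sqrt\alpha$ increase to $9$, so lower semicontinuity of entropy [18] would give $H(9)\le H(\alpha)$, a contradiction.

*For each $d\ge4$, the family (3) is not monotone when $A<1$ is close to $1$.* Number the laps of $T$ in $[-1,1]$ from left to right. At $B=1-A$ each lap is mapped onto $[1-2A,1]$. So for every $k$ there is a cycle whose itinerary consists of the blocks $j22$ and $j32$, for $j=1,\dots,d$, followed by $k$ symbols $d$.

The blocks force any cycle of this order type to visit all $d$ laps, and hence to spend at least $k-1$ consecutive steps in the last one. At $B=0$, cycles of period greater than one lie in $x\le A$, and $f(x)<x$ on $[\cos(\pi/d),A]$. This bounds $k$.

## 4. Conclusion

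The sign of the third derivative describes the first bifurcation, as found in [3], but it does not separate bubbling from bistability at higher periods. Already (9) and (10) show that M1 has two attracting 2-cycles at $b=0$ for $2<a<\sqrt5$. They also show that a 2-cycle of M2 doubles and then halves when $a>\frac23(\sqrt2-1)$.

Once the parameter $a$, which measures the slope at the inflection point, reaches $3$, the two maps behave alike. Neither is bistable, cycles are only created for $b<0$ and only destroyed for $b>0$ as $b$ increases, and the bubbles are counted by (5). Since the Chebyshev family of degree two is the quadratic family, Theorem 1 also extends the classical monotonicity theorem to every degree.

Our proof uses the fact that the maps have only two critical values, and we make no claim at all periods for a general map of type (1). We have also not determined the exact set of $a<3$ for which M1 or M2 is bistable for some $b$.
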